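\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Tight bounds for orienting undirected phylogenetic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huber et al.\ showed that orienting an undirected binary phylogenetic network as a tree-child, stack-free, valid, reticulation-visible, orchard or tree-based network is fixed-parameter tractable in the level~$k$. We replace the level by the treewidth~$w$, which can be arbitrarily smaller, and determine the optimal dependence on~$w$ under the Exponential Time Hypothesis. It is $2^{\Theta(w\log w)}$ for the first five classes and $2^{\Theta(w)}$ for tree-based networks. Our reduction also shows that the stack-free, valid and reticulation-visible problems are NP-complete, which for stack-free networks answers a question of Huber et al. In addition, we improve the best known dependence on the level for all six classes: to $6^k$ for the first four, to $3^k$ for orchard networks and to $1.71^k$ for tree-based networks.
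\end{abstract}

\section{Introduction}

An evolutionary history that involves hybridization or gene transfer is naturally modelled by a directed phylogenetic network. The data, however, often determine only the underlying undirected graph. One would then like to insert a root and direct the edges so that the result lies in a prescribed class~$C$ of directed networks. This is the problem {\sc $C$-Orientation} of Huber et al.~\cite{huber}. They proved that, for binary networks, it is fixed-parameter tractable (FPT) in the level~$k$ when $C$ is any of six classes: tree-child, stack-free, valid, reticulation-visible, orchard and tree-based networks. They also proved NP-completeness for tree-based networks, and asked whether the same holds for tree-child and for stack-free networks.

NP-completeness has since been established for orchard networks~\cite{sheep} and tree-child networks~\cite{cuttable}. The best bounds in terms of the level are those of Schestag and Zeh~\cite{sz}, which are listed in Table~\ref{tab}. All of them are exponential on networks as simple as a long ladder, which has large level but treewidth~$2$. Conversely, the treewidth of a level-$k$ network is at most $(\frac13+o(1))k$~\cite{markin}.

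In the first part of this paper, we solve all six problems in time $2^{O(w\log w)}n$ or $2^{O(w)}n^{O(1)}$ on networks with $n$ vertices and treewidth~$w$ (Theorems~\ref{thm:tw} and~\ref{thm:twtb}). In the second part, we return to the level and lower the base of the exponential for every class (Theorems~\ref{thm:leveltb} and~\ref{thm:level}). All of these algorithms are deterministic.

In the third part, we show that the treewidth bounds are optimal, up to the constant in the exponent, under the Exponential Time Hypothesis (ETH). In particular, the factor $\log w$ cannot be removed for any of the first five classes (Theorem~\ref{thm:lower}). The reduction applies to two whole intervals of classes. It gives what are, as far as we know, the first NP-hardness proofs for binary stack-free, valid and reticulation-visible orientations (Corollary~\ref{cor:np}).

\begin{table}[h]
\centering
\begin{tabular}{l|c|cc}
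class & treewidth (this paper) & level (previous) & level (this paper)\\ \hline
tree-child & $2^{\Theta(w\log w)}$ & $10.6667^k$ \cite{sz} & $6^k$\\
reticulation-visible & $2^{\Theta(w\log w)}$ & $12.2071^k$ \cite{sz} & $6^k$\\
stack-free, valid & $2^{\Theta(w\log w)}$ & FPT \cite{huber} & $6^k$\\
orchard & $2^{\Theta(w\log w)}$ & $5.3334^k$ \cite{sz} & $3^k$\\
tree-based & $2^{\Theta(w)}$ & $5.3334^k$ \cite{sz} & $1.71^k$
\end{tabular}
\caption{\label{tab}Running times for {\sc $C$-Orientation}, omitting polynomial factors. Lower bounds assume ETH.}
\end{table}

Several ideas in our proofs come from earlier work. Treewidth was studied for acyclic orientations with degree constraints by Garvardt et al.~\cite{garvardt}. Bonamy et al.~\cite{bonamy} obtained tight $2^{\Theta(w\log w)}$ bounds for {\sc Directed Feedback Vertex Set}; from them we take the use of orders on bags in the algorithm, and of formulas about a linear order in the lower bound. Our algorithm for tree-based networks is a version of the determinant method of Bodlaender et al.~\cite{bckn}. The links and diodes of Section~\ref{sec:lower} play the roles of the connection and reticulation gadgets that were designed for tree-child networks in~\cite{dl,cuttable}, and we force the position of the root as in~\cite{cuttable}. An FPT algorithm for {\sc $C$-Orientation} with a different parameter is given in~\cite{urata}.

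\section{Preliminaries}\label{sec:prelim}

All networks in this paper are binary. An \emph{undirected network} is a connected simple graph in which every vertex has degree~$1$ (a \emph{leaf}) or~$3$. A \emph{directed network} is an acyclic digraph without parallel arcs in which one vertex, the \emph{root}~$\rho$, has in- and out-degree $(0,2)$, and every other vertex has $(1,0)$, $(1,2)$ or $(2,1)$. Vertices of in-degree~$2$ are \emph{reticulations}. Vertices of in-degree~$1$, including the leaves, are \emph{tree vertices}.

A \emph{rooted graph} is a connected simple graph with one vertex $\rho$ of degree~$2$ and all other degrees equal to $1$ or~$3$. An \emph{orientation} of it is a directed network with root $\rho$ that is obtained by directing its edges. For an edge $e$ of an undirected network~$N$, let $N_e$ be the rooted graph obtained by subdividing $e$ with~$\rho$. We call $e$ the \emph{root edge}.

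\medskip
\noindent\fbox{\parbox{0.85\linewidth}{{\sc $C$-Orientation}\\
{\bf Input:} An undirected network $N$.\\
{\bf Output:} An orientation in $C$ of $N_e$ for some edge $e$, or NO if there is none.}}
\medskip

A \emph{blob} is a maximal $2$-connected subgraph with at least three vertices. The \emph{level} of $N$ is the maximum of $|E(B)|-|V(B)|+1$ over its blobs~$B$. The \emph{width} of an ordering of the vertices of a graph is the maximum number of edges that leave an initial segment. It is an upper bound on the treewidth. We refer to~\cite{book} for tree decompositions and ETH.

A directed network is
\begin{itemize}[nosep]
\item \emph{tree-child} if every non-leaf vertex has a tree vertex as a child;
\item \emph{stack-free} if no two reticulations are adjacent;
\item \emph{valid} if it is stack-free and has no \emph{camel}, that is, no arcs $(u,v),(u,x),(v,x),(v,r)$ with $r\ne x$ a reticulation (see~\cite{huber,valid});
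\item \emph{reticulation-visible} if each reticulation lies on all directed paths from $\rho$ to some leaf;
\item \emph{tree-based} if it has a spanning tree, directed away from $\rho$, in which every non-leaf vertex of the network has a child;
\item \emph{orchard} if it can be reduced to a single cherry by picking cherries and reticulated cherries.
\end{itemize}
Tree-child networks belong to all six classes, reticulation-visible networks are stack-free, and membership of each class can be tested in polynomial time~\cite{huber}. We use orchard networks only through Lemma~\ref{lem:schedule} below.

Given real values $t(v)$ on the vertices, we call $u$ \emph{earlier} than $v$, and $v$ \emph{later} than~$u$, if $t(u)<t(v)$. A \emph{schedule} of a rooted graph is a function $t$ such that every vertex other than $\rho$ has exactly one earlier neighbour and every non-leaf vertex has a later neighbour. An edge whose ends have the same value is \emph{horizontal}. In a schedule, $\rho$ is the unique earliest vertex, and the horizontal edges form a matching on the vertices of degree~$3$.

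\begin{lemma}\label{lem:schedule}
A rooted graph has an orchard orientation if and only if it has a schedule.
\end{lemma}

\begin{proof}
By~\cite[Theorem~1]{hgt}, a directed network is orchard if and only if there are values on its vertices that do not decrease along any arc, and that increase along each arc entering a tree vertex, along exactly one arc entering each reticulation, and along some arc leaving each non-leaf vertex. (To match the conventions of~\cite{hgt}, add a parent to~$\rho$.) Such values form a schedule. Conversely, given a schedule, direct the horizontal edges arbitrarily and all other edges towards their later end. The result is acyclic, because the horizontal edges form a matching, and it has the stated properties.
\end{proof}

We next describe four of the classes by rules at single vertices. An \emph{eye} of a directed network consists of two internally disjoint directed paths from a tree vertex (the \emph{top}) to a reticulation (the \emph{bottom}), all of whose internal vertices are tree vertices.

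\begin{definition}\label{def:cert}
A \emph{certificate} for a directed network is a set of \emph{marked} arcs, each entering a tree vertex, together with a set of vertex-disjoint \emph{chosen} eyes, such that the following \emph{rule} holds at every vertex~$v$.
\begin{itemize}[nosep]
\item Tree-child: if $v$ is not a leaf, then some arc leaving $v$ is marked.
\item Stack-free: if $v$ is a reticulation, then the arc leaving $v$ is marked.
\item Valid: the stack-free rule holds, and if $v$ is a tree vertex with a child that is adjacent to the parent of~$v$, then the arc to the other child is marked.
\item Reticulation-visible: the stack-free rule holds, and if a marked arc enters~$v$, then $v$ is a leaf, the tail of a marked arc, or the top of a chosen eye.
\end{itemize}
Eyes are chosen only in the reticulation-visible case.
\end{definition}

For reticulation-visible networks, the next lemma is essentially the decomposition theorem of Gunawan, DasGupta and Zhang~\cite{gdz}.

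\begin{lemma}\label{lem:cert}
A directed network belongs to one of these four classes if and only if it has a certificate for that class. The certificate can be taken so that all arcs entering leaves are marked, and no vertex of a chosen eye other than its bottom is adjacent to a leaf.
\end{lemma}

\begin{proof}
Marking the arcs that enter leaves violates no rule. For the first three classes, the lemma now restates the definitions. For the fourth, say that $r$ \emph{dominates} $v$ if $r$ lies on all directed paths from $\rho$ to~$v$. For a reticulation~$r$, let $T(r)$ consist of $r$ and all vertices that can be reached from $r$ by a directed path whose other vertices are tree vertices. These sets are disjoint, and $r$ dominates every vertex of~$T(r)$.

Given a certificate, follow marked arcs from~$r$. We reach either a leaf in $T(r)$, or the top of an eye whose bottom $r'$ has both parents in~$T(r)$. In the second case $r$ dominates~$r'$. By induction from the bottom of the network, every reticulation dominates a leaf.

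Conversely, suppose that every reticulation $r$ dominates a leaf. If $T(r)$ contains a leaf, mark the path from $r$ to it. Otherwise, let $r'$ be the first vertex in a topological order that is dominated by $r$ and is not in~$T(r)$. Its parents are dominated by~$r$, so they lie in $T(r)$, and hence $r'$ is a reticulation. As $r$ has only one child, the last common ancestor $y$ of these two parents in $T(r)$ is a tree vertex. Mark the path from $r$ to~$y$, and choose the eye with top $y$ and bottom~$r'$. This gives a certificate of the required form.
\end{proof}

\section{FPT algorithms parameterized by the treewidth}\label{sec:tw}

Throughout this section, $N$ has $n$ vertices and treewidth~$w$. A tree decomposition of width $O(w)$ can be found in time $2^{O(w)}n$~\cite{approx}. The algorithm for the first five classes keeps an order on each bag. The algorithm for tree-based networks avoids this by counting.

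\subsection{Classes with certificates or schedules}

\begin{theorem}\label{thm:tw}
If $C$ is the class of tree-child, stack-free, valid, reticulation-visible or orchard networks, then {\sc $C$-Orientation} can be solved in time $2^{O(w\log w)}n$.
\end{theorem}

\begin{proof}
We encode an orientation and its certificate by labels on~$N$. Each vertex receives a real value $t(v)$ and a type, either tree vertex or reticulation. Each edge is either declared to be the root edge, with a marking of the two arcs that replace it, or receives a direction and two bits saying whether it is marked and whether it is an \emph{eye edge}. We impose three conditions.
\begin{enumerate}[label=(\alph*),nosep]
\item At each vertex $v$, the in-degree agrees with the type, and $t$ increases along the directed edges. If $v$ is a reticulation, then no marked arc enters it. The rule holds at~$v$, and also at $\rho$ if $v$ is an end of the root edge. Finally, $v$ is incident with zero or two eye edges, which both enter $v$ if $v$ is a reticulation.
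\item There is exactly one root edge.
\item No component formed by the eye edges contains two reticulations.
\end{enumerate}
By (a), the eye edges form disjoint cycles, and the sinks of such a cycle are exactly its reticulations. By (c), each cycle has one sink, and hence one source, so it is an eye. Thus the labellings satisfying (a)--(c) describe exactly the orientations with a certificate. For orchard networks, the labels are just $t$ and the root edge, and (a) is replaced by the condition that defines a schedule, with $\rho$ earlier than all other vertices.

In all cases, condition (a) at $v$ depends only on the labels within the closed neighbourhood of~$v$, and it depends on $t$ only through comparisons. Add to each bag all neighbours of its vertices. This gives a tree decomposition of width $O(w)$ in which each closed neighbourhood lies in a bag. Make this decomposition nice.

A \emph{partial solution} at a node is a labelling of the subgraph induced by the bags of its subtree that satisfies (a) for every closed neighbourhood contained in one of these bags, satisfies~(c), and has at most one root edge. Its \emph{signature} records
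\begin{itemize}[nosep]
\item the types and edge labels within the bag, and the weak order that $t$ induces on the bag;
\item the partition of the bag given by the components of eye edges, and which of these components contain a reticulation outside the bag;
\item whether there is a root edge with an end outside the bag.
\end{itemize}
There are $2^{O(w\log w)}$ signatures. If two real functions induce the same weak order on a bag, then they agree on it after an increasing bijection of $\mathbb R$ is applied to one of them, and this preserves~(a). Therefore, whether two partial solutions can be combined at a join node, and the signature of the result, depend only on their signatures. At an introduce node, we try all labels and all positions of the new vertex in the weak order. At a forget node, we restrict the signature and update its bits. Thus the attainable signatures can be computed bottom-up in time $2^{O(w\log w)}$ per node, and a solution can be traced back. There are $O(wn)$ nodes.
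\end{proof}

\subsection{Tree-based networks}

Let $B$ be a connected graph of maximum degree at most~$3$ with a vertex $\rho$ of degree~$2$. A \emph{base tree} of $B$ is a spanning tree, rooted at~$\rho$, in which each degree-$3$ vertex of $B$ has a child. A rooted graph has a tree-based orientation if and only if it has a base tree, since the remaining edges can be directed along a topological order of the tree (see also~\cite{sz}).

A \emph{layout} of $B$ is a rooted binary tree whose leaves are the vertices of~$B$. Its \emph{width} is the maximum, over its nodes, of the number of edges of $B$ that leave the set of leaves below the node.

\begin{lemma}\label{lem:count}
Given a layout of width~$c$, one can find a base tree of~$B$, or decide that there is none, in time $25^c\,|V(B)|^{O(1)}$. Given a vertex ordering of width~$c$, this takes time $5^c\,|V(B)|^{O(1)}$.
\end{lemma}

\begin{proof}
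Consider the functions $f$ that assign a neighbour $f(v)$ to each $v\neq\rho$, use no edge twice, and take every degree-$3$ vertex as a value. The base trees correspond to those $f$ that have no cycle. Hence their number is
\[
\sum_{(f,Z)}(-1)^{|Z|},
\]
where $Z$ ranges over the sets of cycles of~$f$. A pair $(f,Z)$ gives each edge one of five states: it is unused, or it is used in one of two directions and is or is not a \emph{$Z$-edge}. Conversely, an assignment of states comes from such a pair if and only if it satisfies a condition at each vertex. Besides the conditions on~$f$, the vertex must have either no $Z$-edge, or one incoming and one outgoing $Z$-edge.

Order the vertices as the leaves of the layout, so that the vertices below a node form an interval~$J$. The $Z$-edges define a permutation of their ends. By the formula for the sign of a permutation, $(-1)^{|Z|}=(-1)^{m+i}$, where $m$ is the number of $Z$-edges, and $i$ is the number of \emph{inversions}, that is, pairs of $Z$-edges $(u,f(u))$ and $(v,f(v))$ with $u<v$ and $f(u)>f(v)$.

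For each node we compute a table, indexed by the states of the edges leaving $J$ and by the parity of the number of $Z$-edges inside~$J$. An entry is a sum over the assignments to the edges inside $J$ that have this parity and satisfy the conditions at all vertices of~$J$. An assignment contributes $(-1)^{i(J)}$, where $i(J)$ is the number of inversions in which both edges meet~$J$.

Let the children of a node have intervals $J_1<J_2$. We claim that the parity of $i(J_1\cup J_2)-i(J_1)-i(J_2)$ is determined by the two table indices. The pairs counted twice consist of edges between $J_1$ and~$J_2$, whose states are known. A new pair consists of an edge that meets $J_1$ but not~$J_2$, and an edge that meets $J_2$ but not~$J_1$. If both edges leave their intervals, their states are known. If neither does, they do not form an inversion. If the first lies inside $J_1$ and the second leaves~$J_2$, they form an inversion exactly when the other end of the second precedes~$J_1$. So only the parity of the number of $Z$-edges inside $J_1$ matters. The last case is symmetric, and the claim follows.

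We can therefore combine the two tables by running through the states of all edges that leave $J_1$ or~$J_2$. There are at most $5^{2c}$ choices. For a vertex ordering, we use the layout in which $J_2$ is always a single vertex, and there are at most $5^{c+3}$ choices. At the root, we obtain the number of base trees. A base tree is found by fixing the use of one edge at a time and counting again.
\end{proof}

\begin{theorem}\label{thm:twtb}
{\sc Tree-Based Orientation} can be solved in time $2^{O(w)}n^{O(1)}$.
\end{theorem}

\begin{proof}
For each edge~$e$, take a nice tree decomposition of $N_e$ of width $O(w)$, and attach each vertex as a leaf at the node where it is forgotten. Prune all other leaves and suppress nodes with one child. An edge that leaves the set of vertices attached in a subtree has an end in the top bag of that subtree. So this layout has width $O(w)$, and Lemma~\ref{lem:count} applies.
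\end{proof}

\section{Faster algorithms parameterized by the level}\label{sec:level}

As in~\cite{huber,sz}, we try every root edge $e$ and treat the blobs of $N_e$ separately. In every orientation, the cut-edges are directed away from the root. For a blob~$B$, let $\rho$ now denote its vertex closest to the root, and let $H$ be the rooted graph obtained from $B$ by attaching a leaf to each degree-$2$ vertex other than~$\rho$. Each of the six classes is \emph{blob-determined}~\cite{huber}, which means that an orientation of $N_e$ belongs to the class if and only if the orientations it induces on all the graphs $H$ do. So it suffices to orient one such graph~$H$.

Write $k=|E(B)|-|V(B)|+1$, which is at most the level of~$N$. If $k=1$, we try every vertex as the reticulation, so assume that $k\ge2$. The \emph{generator} $G$ is obtained from $B$ by suppressing all degree-$2$ vertices other than~$\rho$. It is a $2$-connected loopless multigraph with $2k-1$ vertices and $3k-2$ edges. Its edges, and the corresponding paths of~$B$, are called \emph{sides}.

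\subsection{Tree-based networks}

\begin{theorem}\label{thm:leveltb}
{\sc Tree-Based Orientation} can be solved in time $1.71^k n^{O(1)}$ on networks of level~$k$.
\end{theorem}

\begin{proof}
The graph $H$ has a base tree if and only if $B$ has one. Fomin and H{\o}ie~\cite{fh} proved that, for each $\varepsilon>0$, every sufficiently large graph with $\nu$ vertices and maximum degree at most~$3$ has a path decomposition of width at most $(\frac16+\varepsilon)\nu$, and that it can be found in polynomial time. So we can find a path decomposition of $G$ of width $p\le(\frac13+2\varepsilon)k+O(1)$.

Assign each side to a bag that contains its ends, and list the sides in the order of their bags. Order $V(B)$ in blocks, one for each side~$\sigma$. The block of $\sigma$ consists of the internal vertices of~$\sigma$, in their order along~$\sigma$, followed by the vertices of $G$ whose second side in the list is~$\sigma$.

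Cut this ordering inside or at the end of the block of~$\sigma$. At most three edges of $\sigma$ cross the cut. A crossing edge of another side $\tau$ has an end $v\in V(G)$ that the cut separates from the block of~$\tau$. Each $v$ accounts for at most one such~$\tau$. If it does, then $v$ has a side no earlier than $\sigma$ and a side no later than $\sigma$ in the list, so $v$ lies in the bag of~$\sigma$. Hence the ordering has width at most $p+4$. As $5<1.71^3$, the theorem follows from Lemma~\ref{lem:count} with $\varepsilon$ small.
\end{proof}

\subsection{Scanning a blob}

For the other five classes, we build the orientation from the root downwards. Partial orientations that cover the same vertices, and have the same obligations on the edges leaving them, need not be distinguished. We will show that only a small family of vertex sets has to be considered.

For $A\subseteq V(B)$, let $\delta(A)$ be the set of edges of $B$ that leave~$A$. A \emph{state} is a triple $(A,M,P)$ with $\rho\in A\subseteq V(B)$ and $M,P\subseteq\delta(A)$, where $|P|\in\{0,2\}$. The edges of $\delta(A)$ are directed out of~$A$, those in $M$ are marked, and $P$ holds the two ends of an unfinished eye. The set $P$ is used only for reticulation-visible networks. For orchard networks, $M$ is empty as well. In an \emph{initial} state, $A=\{\rho\}$, $P=\emptyset$, and $M$ satisfies the rule at~$\rho$.

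For the four classes with certificates, a \emph{move} adds to $A$ a vertex $v$ that has one or two neighbours in~$A$. It directs the other edges at $v$ away from~$v$, decides which of them are marked, and updates $M$ accordingly. It may also declare a tree vertex $v$ to be a top. The rule must hold at~$v$, and if $v$ is a reticulation, then no edge of $M$ may enter it. The set $P$ changes as follows.
\begin{itemize}[nosep]
\item If $v$ is a top, then $P$ must be empty, and it becomes a pair of edges of $B$ leaving~$v$.
\item If $v$ is a tree vertex entered by an edge of~$P$, then this edge is replaced by an edge of $B$ leaving~$v$.
\item If $v$ is a reticulation entered by an edge of~$P$, then both edges of $P$ must enter~$v$, and $P$ becomes empty.
\end{itemize}
For orchard networks, a move adds either one vertex, or two adjacent vertices, each of which has exactly one neighbour in~$A$.

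A sequence of moves from an initial state to a state with $A=V(B)$ is a \emph{scan}. A scan produces an orientation of $H$ with a certificate. In the orchard case it produces a schedule, by numbering the moves and putting the leaves last.

\begin{definition}
Consider a state, and let $S=A\cap V(G)$. A side is \emph{settled} if either all of its vertices are in~$A$, or at most one of its ends and none of its internal vertices are in~$A$. A vertex of $S$ is \emph{loose} if at least two of its sides lead to $V(G)-S$. The state is \emph{tidy} if at most five sides are unsettled and at most five vertices are loose.
\end{definition}

Our algorithm explores the states that can be reached from an initial state by moves through tidy states, and accepts if it reaches $A=V(B)$. The next lemma shows that it is correct.

\begin{lemma}\label{lem:tidy}
If $H$ has an orientation in~$C$, then there is a scan all of whose states are tidy.
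\end{lemma}

\begin{proof}
Fix an orientation with a certificate as in Lemma~\ref{lem:cert}, or a schedule. In the first case, let $D$ be the orientation restricted to~$B$. In the second, obtain $D$ from $B$ by contracting the horizontal edges and directing all other edges towards their later end. We call the vertices of $D$ \emph{nodes}. The digraph $D$ is acyclic, and each node other than $\rho$ has one or two incoming arcs. A node is a \emph{junction} if it has two incoming arcs, and \emph{principal} if it contains a vertex of~$G$. Adding the nodes in any topological order is a scan, provided that no two chosen eyes are unfinished at the same time.

Every internal vertex of a side has an incoming arc on that side, and exactly one in the orchard case. Hence each side is either a directed path, or is directed from both ends towards a single reticulation or horizontal edge on it.

Suppose that all sides are settled, and let $x$ be a principal node that has not been added, but whose principal proper ancestors have. To \emph{take}~$x$, add its missing ancestors, then~$x$, and then the missing internal vertices of all sides whose ends are now both in~$A$, in topological order. The missing ancestors are internal vertices of sides at~$x$, and the other ends of these sides are already in~$A$. So all sides are settled again afterwards. In between, only the at most five sides at $x$ are unsettled.

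We proceed in rounds. If $A\ne V(B)$, then some sink of $D$ is missing, and every sink of $D$ is a junction. Choose a missing junction $r$ that has no other missing junction as an ancestor. The missing ancestors of $r$ lie on two directed paths that end in~$r$. The \emph{round for~$r$} takes the missing principal nodes before $r$ on the first path, then those on the second path, and finally $r$ if it is principal. If $r$ is not principal, then it lies on a side whose ends are now both in~$A$. So $r$ is added in either case.

Consider a vertex $v$ of $G$ that is taken on one of the two paths before~$r$. Its incoming side has both ends in~$S$. So $v$ is not loose once $S$ contains the far end of the side by which the path leaves~$v$. This far end is the next vertex of $G$ on the path, or belongs to $r$ or to an ancestor of~$r$. Hence each path carries at most one loose vertex during the round, and none afterwards. A vertex of $G$ in $r$ is not loose when it is added: it has two incoming sides, or one incoming side and a side containing its horizontal edge, and these have both ends in~$S$. Thus only $\rho$ can be loose between rounds.

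It remains to deal with the chosen eyes. Their tops are vertices of~$G$, by Lemma~\ref{lem:cert}. Whenever we have taken such a top, we interrupt the current round, carry out the round for the bottom of the eye, and then resume. The missing ancestors of the bottom all lie on the eye, so this round is well defined. As the chosen eyes are disjoint, it takes no other top. So at most one eye is unfinished and at most two rounds are running at any time. Counting~$\rho$, there are at most five loose vertices.
\end{proof}

\subsection{Counting the tidy states}

For $S\subseteq V(G)$, let $\mu(S)$ be the number of sides that leave~$S$.

\begin{lemma}\label{lem:sets}
Let $q\in\{1,2\}$, $a=1+q/2$ and $b=1+q$. The sum of $q^{\mu(S)}$ over all sets $S\subseteq V(G)$ with at most five loose vertices is at most $(ab)^k k^{O(1)}$.
\end{lemma}

\begin{proof}
Fix a set $Y$ consisting of $\rho$ and at most five other vertices. There are $k^{O(1)}$ choices for~$Y$, so it suffices to bound the sum over the sets $S$ whose loose vertices lie in~$Y$.

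Since $G$ is $2$-connected, its vertices can be ordered, starting at~$\rho$, so that each vertex other than the first and the last has an earlier and a later neighbour~\cite{lec}. By counting edges, $k-1$ vertices have one edge to earlier vertices, $k-2$ have two, and the last has three.

We process the vertices in this order and decide for each whether it belongs to~$S$. An edge between two processed vertices is \emph{cut} if exactly one of its ends is in~$S$. The \emph{weight} of a partial choice is the product of a factor $q$ for each cut edge and a factor for each processed vertex $u\in S-Y$. The factor for $u$ is $0$ if $u$ has two or more cut edges, and $1$ if it has exactly one. If $u$ has none, the factor is $1$, $a$ or $b$ according as $u$ has $d=0$, $1$ or $2$ edges to unprocessed vertices. The total weight of all complete choices is the sum that we want to bound.

Each step multiplies the total weight by at most a constant. We use this bound for the last vertex, and for the $O(1)$ vertices that lie in $Y$ or are adjacent to~$Y$. For any other vertex~$v$, we show that the total weight is multiplied by at most $b$ if $v$ has one edge to earlier vertices, and by at most $a$ if it has two. This will prove the lemma.

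Fix a partial choice of positive weight. An edge from $v$ to an earlier vertex $u$ multiplies the weight by $\alpha$ if $v$ is put in~$S$, and by $\beta$ if not, as follows. These values include the change in the factor for~$u$, but not the factor for~$v$.
\[
\begin{array}{l|cc}
\text{status of $u$ before the step} & \alpha & \beta\\ \hline
u\notin S & q & 1\\
u\in S,\ \text{one cut edge} & 1 & 0\\
u\in S,\ \text{no cut edge},\ d=1 & 1/a & q/a\\
u\in S,\ \text{no cut edge},\ d=2 & a/b & q/b
\end{array}
\]
Suppose that $v$ has one edge to earlier vertices. Summing over the two choices for $v$ gives $q+1$ in the first row and $b\alpha+\beta$ in the others. The four values are $2,2,2,2$ for $q=1$, and $3,3,\frac52,\frac83$ for $q=2$. They are all at most~$b$.

Now suppose that $v$ has two edges to earlier vertices. If both lead to the same vertex, then only one choice for $v$ has positive weight, and the multiplier is at most~$a$. Otherwise there are three cases.
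\begin{itemize}[nosep]
\item If neither earlier neighbour is in~$S$, then the sum is~$1$.
\item If exactly one is in~$S$, with values $(\alpha,\beta)$, then the sum is $q\alpha+\beta$. For the last three rows this is $1,\frac43,\frac54$ when $q=1$, and $2,2,2$ when $q=2$.
\item If both are in~$S$, then the sum is $a\alpha\alpha'+\beta\beta'$. By the Cauchy--Schwarz inequality, this is at most the largest value of $a\alpha^2+\beta^2$. For the last three rows, these values are $\frac32,\frac{10}9,\frac{35}{32}$ when $q=1$, and $2,\frac32,\frac43$ when $q=2$.
\end{itemize}
In every case the sum is at most~$a$.
\end{proof}

\begin{theorem}\label{thm:level}
On networks of level~$k$, {\sc $C$-Orientation} can be solved in time $6^kn^{O(1)}$ if $C$ is the class of tree-child, stack-free, valid or reticulation-visible networks, and in time $3^kn^{O(1)}$ if $C$ is the class of orchard networks.
\end{theorem}

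\begin{proof}
By Lemma~\ref{lem:tidy}, it remains to bound the number of states explored, as each state has polynomially many moves. In a reachable state, $A$ induces a connected subgraph of~$B$, so it meets each side in an initial and a final segment. Given~$S$, there are therefore $n^{O(1)}$ choices for $A$ in a reachable tidy state, and $|\delta(A)|\le\mu(S)+10$. There are $O(n^2)$ choices for~$P$, and at most $q^{|\delta(A)|}$ choices for~$M$, where $q=1$ for orchard networks and $q=2$ otherwise. Now apply Lemma~\ref{lem:sets}, in which $ab=3$ for $q=1$ and $ab=6$ for $q=2$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The reduction has two stages. The first expresses constraints on a linear order by a mixed graph, and does not depend on the class. The second turns the mixed graph into an undirected network.

\subsection{From order formulas to skeletons}

An \emph{order formula} is a conjunction of clauses, each of which is a disjunction of at most four atoms $x<y$, where $x$ and $y$ are distinct variables. It is \emph{satisfiable} if some linear order of the variables satisfies every clause.

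\begin{lemma}\label{lem:formula}
Satisfiability of order formulas with $\nu$ variables and $m$ clauses is NP-hard. Under ETH, it can be decided neither in time $2^{o(\nu+m)}$ nor in time $2^{o(\nu\log\nu)}m^{O(1)}$.
\end{lemma}

\begin{proof}
Given an instance of {\sc 3-Sat}, add a variable $z$ and replace the literals $x$ and $\neg x$ by $z<x$ and $x<z$. Under ETH, {\sc 3-Sat} has no algorithm that is subexponential in the number of variables and clauses~\cite{ipz}. This proves the first two claims.

For the third, we use the following result of Lokshtanov, Marx and Saurabh~\cite{lms}. Under ETH, one cannot decide in time $2^{o(\kappa\log\kappa)}$ whether a graph on $\{1,\dots,\kappa\}^2$ has a clique with one vertex in each row. Take variables $x_1,\dots,x_\kappa$ and $z_1,\dots,z_{\kappa-1}$, with the clauses $z_j<z_{j+1}$. Say that $x_i$ \emph{selects} $(i,j)$ if exactly $j-1$ of the variables $z_1,\dots,z_{\kappa-1}$ precede it. For all non-adjacent vertices $(i,j)$ and $(i',j')$ with $i\neq i'$, add the clause
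\[
x_i<z_{j-1}\ \vee\ z_j<x_i\ \vee\ x_{i'}<z_{j'-1}\ \vee\ z_{j'}<x_{i'},
\]
omitting atoms that mention $z_0$ or~$z_\kappa$. This clause says that the two vertices are not both selected. So the formula is satisfiable if and only if the clique exists. It has $2\kappa-1$ variables and $O(\kappa^4)$ clauses.
\end{proof}

\begin{definition}
A \emph{skeleton} is a connected mixed graph, with all degrees equal to $1$ or~$3$, that has the following form. One degree-$1$ vertex $s$ is the tail of an arc $(s,s')$, the vertex $s'$ is the tail of two arcs, and every other degree-$1$ vertex is the head of an arc and is called a \emph{sink}. A \emph{solution} directs the undirected edges so that there is no directed cycle and each degree-$3$ vertex has an incoming and an outgoing arc.
\end{definition}

\begin{lemma}\label{lem:skeleton}
Given an order formula with $\nu$ variables and $m$ clauses, one can construct in polynomial time a skeleton with $O(\nu+m)$ vertices, together with a vertex ordering of width $O(\nu)$, such that the skeleton has a solution if and only if the formula is satisfiable.
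\end{lemma}

\begin{proof}
By repeating atoms, write each clause as $x_1<y_1\vee\dots\vee x_4<y_4$. Replace it by the constraints
\[
\min(x_h,u_h)<y_h\qquad\text{and}\qquad y_h<\max(u_1,\dots,u_4)\qquad(h=1,\dots,4),
\]
where $u_1,\dots,u_4$ are new variables used only for this clause. If the constraints hold and $u_j$ is the largest new variable, then $y_j<u_j$, and so $x_j<y_j$. Conversely, if $x_j<y_j$, then we satisfy the constraints by putting $u_j$ after, and the other $u_h$ before, all original variables. So satisfiability is preserved.

The skeleton contains a directed \emph{supply path} from $s$ to a sink. Each internal vertex of this path is the tail of one further arc, called a \emph{supply arc}. Each variable has a directed path that begins with a supply arc, passes through its \emph{in-ports}, its \emph{centre} and its \emph{out-ports}, in this order, and ends in a sink. The centre has an arc to another sink. Each in-port is the head, and each out-port is the tail, of one further arc. Ports, supply arcs and sinks are created as they are needed.

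For a constraint $\min(c_1,\dots,c_l)<x$ or $x<\max(c_1,\dots,c_l)$, take a tree of undirected edges with leaves $g_0,g_1,\dots,g_l$ in which all other vertices have degree~$3$. Attach it as follows.
\begin{itemize}[nosep]
\item For a min-constraint, $g_0$ sends arcs to an in-port of $x$ and to a sink. Each $g_h$ with $h\ge1$ receives an arc from an out-port of $c_h$ and sends an arc to a sink.
\item For a max-constraint, $g_0$ receives a supply arc and an arc from an out-port of~$x$. Each $g_h$ with $h\ge1$ receives a supply arc and sends an arc to an in-port of~$c_h$.
\end{itemize}

Given a solution, order the variables as their centres appear in a topological order. In the tree of a min-constraint, the edge at $g_0$ must enter~$g_0$. Following incoming arcs backwards, we reach some~$g_h$ with $h\ge1$. So there is a directed path from the centre of $c_h$ to the centre of~$x$, and $c_h<x$. In the tree of a max-constraint, we follow outgoing arcs from $g_0$ in the same way and find that $x<c_h$ for some~$h$. Hence all constraints hold.

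Conversely, take an order that satisfies all constraints. For a min-constraint, choose $h$ with $c_h<x$ and direct the tree away from~$g_h$. For a max-constraint, choose $h$ with $x<c_h$ and direct the tree towards~$g_h$. Every degree-$3$ vertex now has an incoming and an outgoing arc. A directed path that passes through one of the trees from an out-port to an in-port leads from a smaller to a larger variable. So there is no directed cycle.

For the vertex ordering, begin with $s$ and with the centres, sinks and supply vertices of the paths of the original variables. Continue with one block for each clause, containing the $O(1)$ vertices created for that clause, and end with the sink of the supply path. Arrange the supply vertices, and the ports of each kind, along their paths in the same order. A cut of this ordering is crossed once by the supply path, $O(1)$ times by the edges belonging to each original variable, and by $O(1)$ other edges.
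\end{proof}

\subsection{From skeletons to networks}

The gadgets rest on the following property of triangles. The \emph{outer neighbour} of a corner of a triangle is its neighbour outside the triangle. By a \emph{topological numbering} we mean an injective function that increases along every arc.

\begin{lemma}\label{lem:triangle}
Let $t$ be a schedule of~$N_e$, or a topological numbering of a stack-free orientation of~$N_e$. Then each triangle of $N_e$ has a unique earliest corner, its \emph{entry}, and the entry is later than its outer neighbour. Each of the other two corners, its \emph{exits}, is earlier than its outer neighbour. If $t$ is a schedule or the orientation is valid, then each exit is the only earlier neighbour of its outer neighbour.
\end{lemma}

\begin{proof}
As $N$ is simple, no triangle contains~$\rho$. Let the corners be $u,v,x$ with $t(u)\le t(v)\le t(x)$.

In a stack-free orientation, $u$ needs a parent, which must be its outer neighbour. The corner $x$ is a reticulation, so its outer neighbour is its child and is a tree vertex. Since $v$ is adjacent to~$x$, it is a tree vertex, so its outer neighbour is also its child. In a valid orientation, this child is a tree vertex, as otherwise there is a camel.

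In a schedule, $x$ has only one earlier neighbour, so $t(v)=t(x)$. The horizontal edges form a matching, so $t(u)<t(v)$. Hence the earlier neighbour of~$u$, and the later neighbours of $v$ and~$x$, are their outer neighbours. The last assertion holds by the definition of a schedule.
\end{proof}

Let $K$ be a skeleton. Obtain an undirected graph $K'$ by replacing each arc $(u,v)$ with a \emph{diode}. This consists of a triangle $\alpha\beta\gamma$, a leaf adjacent to~$\beta$, and the edges $\{u,\alpha\}$ and $\{\gamma,v\}$. We call the vertices $\alpha$ and $\beta$ \emph{forced}.

To \emph{blow up} a degree-$3$ vertex is to replace it by a triangle, each corner of which takes over one of its edges. Obtain the network $N_1$ from $K'$ as follows. Blow up every forced vertex. For every edge of~$K'$, subdivide it, attach a leaf to the subdividing vertex, and blow up that vertex. The part that replaces an edge of $K'$ is its \emph{link}. Obtain $N_2$ from $N_1$ by subdividing, in each link, the two edges that join its triangle to its ends, and attaching a leaf to each of the two subdividing vertices. We call these vertices \emph{spacers}.

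\begin{lemma}\label{lem:complete}
If $K$ has a solution, then $N_1$ has a reticulation-visible orientation and $N_2$ has a tree-child orientation.
\end{lemma}

\begin{proof}
Extend the solution to $K'$ by directing each diode as $u\to\alpha\to\beta\to\gamma\to v$ and $\alpha\to\gamma$, with the leaf as a child of~$\beta$. This is acyclic, and each forced vertex has one incoming arc. Put the root on the edge at the leaf~$s$, and direct each link in the same way as its edge. Each triangle then has exactly one incoming arc. Direct the triangle acyclically, starting at the head of this arc. In the triangle of a link, let the corner adjacent to the leaf come last. This gives orientations of $N_1$ and~$N_2$.

In~$N_1$, the child of a reticulation is either a leaf, or the first corner of the triangle of a link. Such a corner lies on every path from the root to the leaf of that link. So the orientation is reticulation-visible.

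In~$N_2$, the root and the spacers have leaves as children, and the first corner of each triangle has the second corner as a child. Every other non-leaf vertex has a leaf or a spacer as a child. Spacers and second corners are tree vertices, so the orientation is tree-child.
\end{proof}

\begin{lemma}\label{lem:sound}
If $N_1$ has a stack-free orientation, or $N_2$ has a valid or an orchard orientation, then $K$ has a solution.
\end{lemma}

\begin{proof}
Let $t$ be a topological numbering of the orientation, or a schedule in the orchard case. Every vertex other than $\rho$ has an earlier neighbour, and every non-leaf vertex has a later neighbour.

Consider an edge $\{y,y'\}$ of $K'$ whose link does not contain the root edge. The entry of its triangle is not the corner adjacent to the leaf. Say that the entry is the corner towards~$y$, and direct the edge from $y$ to~$y'$. Let $c$ and $c'$ be the ends of the link, so that $c$ is $y$ or a corner of the triangle that replaces~$y$, and similarly for~$c'$. Let $d$ and $d'$ be their neighbours in the link. We claim that
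\begin{equation}\label{eq:link}
t(c)<t(d)<t(d')\le t(c').
\end{equation}
In~$N_1$, the vertex $d$ is the entry and $d'$ is an exit, so this follows from Lemma~\ref{lem:triangle}. In~$N_2$, the spacer $d$ is earlier than both the entry and its own leaf, so its earlier neighbour is~$c$. The spacer $d'$ is later than an exit, and has no other earlier neighbour by Lemma~\ref{lem:triangle}. This proves~\eqref{eq:link}.

Call a vertex $y$ of $K'$ \emph{clean} if the root edge lies neither in a link at $y$ nor in a triangle that replaces~$y$. If $y$ is clean and not forced, then by~\eqref{eq:link} its earlier neighbours lie in incoming links and its later neighbours lie in outgoing links. So $y$ has an incoming edge and, unless it is a leaf, an outgoing edge. If $y$ is clean and forced, then by~\eqref{eq:link} and Lemma~\ref{lem:triangle} it has exactly one incoming edge, namely the one whose link ends at the entry of its triangle. In this case, define $t(y)$ to be the value of that entry. By~\eqref{eq:link}, $t$ increases along every edge we have directed, as long as the forced ends of that edge are clean.

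Suppose that the root edge is not in the part of the network that replaces the diode of an arc $(u,v)$. Then $\alpha$, $\beta$, $\gamma$ and the leaf of the diode are clean. The triangle $\alpha\beta\gamma$ is acyclic, so one of its vertices is entered by both of the others. This vertex is not forced, so it is~$\gamma$, and hence $\gamma\to v$. The first vertex of the triangle needs an incoming edge from outside. This edge cannot come from the leaf, so $u\to\alpha$. Thus the diode is directed from $u$ to~$v$, and $t(u)<t(v)$.

If this applied to the arc $(s,s')$, then $s$ would be a clean leaf with no incoming edge, which is impossible. So the root edge lies in the part that replaces the diode of $(s,s')$. It follows that every other diode is directed in the same way as its arc, and that every vertex of $K$ other than $s$ and $s'$ is clean. Direct the undirected edges of $K$ as in~$K'$. Each degree-$3$ vertex then has an incoming and an outgoing arc; for $s'$ this holds by the definition of a skeleton. Moreover, $t$ increases along every arc other than $(s,s')$, and this arc lies on no cycle. So we have a solution.
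\end{proof}

\begin{theorem}\label{thm:lower}
Let $C$ be a class of directed networks such that either
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $C$ contains all tree-child networks, and each member of $C$ is valid or orchard; or
\item $C$ contains all reticulation-visible networks, and each member of $C$ is stack-free.
\end{enumerate}
Then {\sc $C$-Orientation} is NP-hard. Under ETH, it cannot be solved in time $2^{o(w\log w)}n^{O(1)}$, where $w$ is the treewidth, or even the width of a given vertex ordering. Nor can it be solved in time~$2^{o(n)}$.
\end{theorem}

\begin{proof}
Given an order formula, construct $K$ as in Lemma~\ref{lem:skeleton}. Use $N_2$ in case~(i) and $N_1$ in case~(ii). By Lemmas~\ref{lem:skeleton}, \ref{lem:complete} and~\ref{lem:sound}, this network has an orientation in $C$ if and only if the formula is satisfiable. It is obtained from $K$ by replacing each edge and arc with a graph of constant size, so it has $O(\nu+m)$ vertices. Inserting each such graph next to one of its ends gives a vertex ordering of width $O(\nu)$. Now apply Lemma~\ref{lem:formula}.
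\end{proof}

Theorem~\ref{thm:lower} covers all five classes of Theorem~\ref{thm:tw}. As membership of these classes can be tested in polynomial time, we obtain the following.

\begin{corollary}\label{cor:np}
{\sc $C$-Orientation} is NP-complete if $C$ is the class of stack-free, valid or reticulation-visible networks.
\end{corollary}

For tree-based networks, the matching lower bound follows from the reduction in~\cite{huber}. We include the argument for completeness.

\begin{proposition}\label{prop:tb}
Under ETH, {\sc Tree-Based Orientation} cannot be solved in time $2^{o(n)}$.
\end{proposition}

\begin{proof}
Under ETH, {\sc Hamiltonian Cycle} has no algorithm that is subexponential in the number of vertices and edges~\cite[Chapter~14]{book}, and it reduces to cubic graphs with a linear increase in size~\cite{ejov}. Let $F$ be a cubic graph, which we may assume to be $2$-connected, and let $\{u,v\}$ be an edge of~$F$. Delete this edge, attach a leaf to~$v$, and join $u$ to a vertex that subdivides an edge of a new copy of~$K_4$.

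The root must lie in the subdivided~$K_4$, since this part has no leaf. A base tree must then continue from $u$ as a Hamiltonian path of $F$ that ends in~$v$. Conversely, such a path extends to a base tree, using a Hamiltonian path of the subdivided $K_4$ that starts at the root. So the network has a tree-based orientation if and only if $F$ has a Hamiltonian cycle through $\{u,v\}$. It suffices to try the three edges at one vertex.
\end{proof}

Since the treewidth and the level are both $O(n)$, Proposition~\ref{prop:tb} shows that Theorem~\ref{thm:twtb} is optimal. Together with Theorem~\ref{thm:lower}, it also rules out time $2^{o(k)}n^{O(1)}$ for all six classes under ETH. For tree-child networks, this last bound is already implicit in the linear-size reduction of~\cite{cuttable}.

\section{Discussion}

For each of the six classes considered in~\cite{huber}, we have determined the dependence of {\sc $C$-Orientation} on the treewidth and on the level, under ETH and up to a constant factor in the exponent. Tree-based networks are the only case that is single-exponential in the treewidth. The reason is that a base tree can always be completed to an acyclic orientation, whereas each of the other classes can force the direction of an edge and so express arbitrary order constraints.

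We do not know the best possible bases for the level, and we do not claim that $6$, $3$ and $1.71$ are optimal. We have also made no attempt to minimize the polynomial factors in Section~\ref{sec:level}, which are larger than those in~\cite{sz}.

Our results do not cover normal networks, for which an algorithm parameterized by the level is given in~\cite{sz}. Excluding shortcuts requires information about reachability that an order on a bag does not provide, and it would be interesting to know whether time $2^{O(w\log w)}n^{O(1)}$ is still possible. Finally, the networks constructed in Section~\ref{sec:lower} need not be planar. {\sc Directed Feedback Vertex Set} becomes single-exponential in the treewidth on planar graphs~\cite{bonamy}, and one may ask whether the same happens for {\sc $C$-Orientation}.

\end{document}
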